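\documentclass{llncs}

\usepackage{amsmath,amssymb}
\usepackage{enumerate}

\DeclareMathOperator{\per}{per}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\Min}{\mathsf{Min}}
\newcommand{\Occ}{\mathsf{Occ}}
\newcommand{\Align}{\mathsf{Align}}
\newcommand{\floor}[1]{\left\lfloor #1 \right\rfloor}

\newtheorem{fact}[theorem]{Fact}

\begin{document}
\title{Minimal String Rotation in $\Theta(\sqrt n)$ Quantum Queries}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
The \emph{minimal string rotation} problem asks for the lexicographically smallest cyclic shift of a string of length $n$. It requires $\Omega(\sqrt n)$ quantum queries. A series of papers has lowered the upper bound from $\Oh(n^{3/4})$ to $n^{1/2+o(1)}$ and, very recently, to $\sqrt n\log^{\Oh(1)}n$.

We close the remaining gap: $\Oh(\sqrt n)$ queries suffice, over any ordered alphabet and even if a query only compares two letters. The same tight bound follows for the minimal suffix, the maximal suffix, and the recognition of Lyndon words.

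The main ingredient is an algorithm that decides whether a text has a substring smaller than a given threshold. It handles all $\log n$ scales of the length of a common prefix for the price of a constant number of them.
\end{abstract}

\section{Introduction}

The smallest cyclic shift is the standard canonical form of a circular string, and it is used to compare polygons, graphs and chemical structures. Its close relatives, the minimal and the maximal suffix, lie behind the Lyndon decomposition~\cite{Duval} and the critical factorization~\cite{CP}. Classically, all three are found in linear time~\cite{Booth,Shiloach,Duval}, which is optimal.

A quantum algorithm need not read the whole string. Wang and Ying~\cite{WY} found the minimal rotation with $\Oh(n^{3/4})$ queries and showed that $\Omega(\sqrt n)$ are necessary. Akmal and Jin~\cite{AJ} used divide and conquer to reach $n^{1/2+o(1)}$ for all three problems, and Wang~\cite{Wang} refined this to $\sqrt n\cdot 2^{\Oh(\sqrt{\log n})}$. Childs, Kothari, Kovacs-Deak, Sundaram and Wang~\cite{CKKSW} showed that $\sqrt n\log^{\Oh(1)}n$ queries are enough to verify a proposed answer; see also~\cite{ABBLS}. In November 2026 a bound of the form $\sqrt n\log^{\Oh(1)}n$ was reported for finding the answer as well~\cite[Section~10.33.23]{LAIF}. This leaves open whether any logarithmic factor is needed.

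We show that none is. The minimal rotation, the minimal suffix and the maximal suffix all have quantum query complexity $\Theta(\sqrt n)$. Our algorithm improves the bounds of~\cite{CKKSW,ABBLS} for verification, too.

The difficulty is already present in verification. A competitor may agree with the proposed answer on about $2^j$ letters, for any of $\log n$ values of $j$, and a single value of $j$ can require $\Omega(\sqrt n)$ queries. We avoid paying for every scale by a dichotomy. If a block of the text is far, in Hamming distance, from containing a long prefix of the answer, then its scale is dismissed at a discount. If it is close, then the block is almost a copy of a string that contains no competitor, and at all much smaller scales only the few mismatches matter. The discount grows with the distance, so the costs over the scales form a geometric series.

To obtain the discount we need a pattern matching routine with no logarithmic overhead, which those of~\cite{RV,WY} do not provide. In Section~\ref{sec:match} we build one from minimal substring computations on shorter strings. Section~\ref{sec:smaller} develops the dichotomy, and Section~\ref{sec:min} passes from deciding to finding with the randomized technique of Chan~\cite{Chan}. Together the three sections form one induction on $n$.

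All our bounds count queries of bounded-error algorithms. We make no claim about the number of other gates.

\section{Preliminaries}

Strings are taken over a finite ordered alphabet, and $\prec$ denotes the lexicographic order. Positions start from $0$ unless stated otherwise. We write $X[i..j)$ for $X[i]\cdots X[j-1]$ and $X[i..j]$ for $X[i..j+1)$. Intervals consist of integers, and logarithms are binary.

An integer $p\ge1$ is a \emph{period} of $X$ if $X[y]=X[y-p]$ whenever both letters exist. A position $y$ with $X[y]\ne X[y-p]$ is a \emph{$p$-break}. The smallest period is denoted by $\per(X)$. By the periodicity lemma~\cite{FW}, a string of length at least $p+p'$ with periods $p$ and $p'$ has period $\gcd(p,p')$. We also recall that if $p=\per(X)\le|X|/2$, then two substrings of $X$ of a common length at least $p$ are equal exactly when their starting positions are congruent modulo $p$.

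A string $P$ is a \emph{prenecklace} if none of its substrings is smaller than the prefix of $P$ of the same length.

The next lemma is a form of the exclusion rule of~\cite{WY,AJ}. The same kind of periodicity argument resolves candidates of similar lengths in the maximal suffix queries of~\cite{BGKS}.

\begin{lemma}\label{lem:excl}
Let $|U|\ge 2m$, and let $s_1<\dots<s_t$ be all the occurrences of $U$ in $X$ that start in a given interval of at most $m$ positions. If $\ell\ge|U|$ and $s_t+\ell\le|X|$, then the leftmost $s_i$ minimizing $X[s_i..s_i+\ell)$ is $s_1$ or $s_t$.
\end{lemma}
\begin{proof}
Let $t\ge2$ and $p=\per(U)$. Each difference $s_{i+1}-s_i<m$ is a period of $U$, so it is a multiple of $p$ by the periodicity lemma. Hence $X[s_1..s_t+|U|)$ has period $p$, and $s_{i+1}=s_i+p$. Let $y$ be the first $p$-break after this fragment, or $y=\infty$ if there is none. Put $V_i=X[s_i..s_i+\ell)$. If $y\ge s_{i+1}+\ell$, then $V_i=V_{i+1}$. Otherwise the first letters in which $V_i$ and $V_{i+1}$ differ are $X[y-p]$ and $X[y]$. So $V_1,\dots,V_t$ is constant up to some index and strictly monotone from there on.\qed
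\end{proof}

We work with two families of problems. In both, $m$ is a power of two.
\begin{description}
\item[$\Min_m$:] given $X$ of length $3m$ and a number $1\le m'\le m$, find the leftmost $s\in[0,m')$ that minimizes $X[s..s+2m)$.
\item[$\Occ_m$:] given $U$ of length $8m$ and $X$ of length $9m$, find the set of all $s\in[0,m)$ with $X[s..s+8m)=U$.
\end{description}

\section{Quantum Queries and Related Tools}

A query names two letters of the input and returns the result of comparing them. The usual oracle, which returns a letter, simulates this with $\Oh(1)$ calls. We may freely take substrings, concatenate them, and pad them with a new smallest or largest letter. By $Q(f)$ we denote the number of quantum queries needed to compute a possibly partial function $f$ with error at most $1/3$. For $\Min_m$ we take the worst $m'$. All constants hidden in $\Oh(\cdot)$ are absolute.

\begin{fact}[\cite{Grover,DH}]\label{fct:search}
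The first of $t$ items that satisfies a predicate, or the smallest of $t$ items, can be found with $\Oh(\sqrt t)$ evaluations of the predicate or comparisons. In particular, two strings of length $t$ can be compared with $\Oh(\sqrt t)$ queries.
\end{fact}

Our subroutines compute functions, so their error can be reduced by majority vote. A procedure that makes $t$ calls to bounded-error subroutines, also inside Fact~\ref{fct:search}, therefore loses a factor of at most $\Oh(\log t)$. We accept this loss only when $t$ is bounded in terms of parameters that we control. Elsewhere we compose through the adversary bound. In the next two statements an input $x$ is identified with its table $(x_i)_i$ of answers to queries.

\begin{fact}[{\cite[Theorems 1.1 and 3.4]{LMRSS}}]\label{fct:adv}
Up to absolute constant factors, $Q(f)$ is the least $\gamma$ for which there are vectors $u_{x,i}$ and $v_{x,i}$ such that, for all $x,y$ in the domain of $f$,
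$$\sum_i\|u_{x,i}\|^2\le\gamma,\qquad\sum_i\|v_{x,i}\|^2\le\gamma,\qquad
\sum_{i:\,x_i\ne y_i}\langle u_{x,i},v_{y,i}\rangle=\begin{cases}1&\text{if }f(x)\ne f(y),\\0&\text{otherwise.}\end{cases}$$
\end{fact}

A \emph{program} is a finite rooted tree whose leaves accept or reject, and whose inner nodes are \emph{forks} or \emph{tests}. A test $t$ has a function $f_t$ of the input, one child for each value of $f_t$, a \emph{cost} $c_t\ge Q(f_t)$, and a \emph{weight} $w_t>0$. An input $x$ \emph{executes} the root, all children of an executed fork, and the child $f_t(x)$ of an executed test $t$. It is \emph{accepted} if it executes an accepting leaf. Its \emph{load} is the sum of $c_t/w_t$ over the tests it executes.

The following lemma is a weighted version of the composition rules of~\cite{CKKSW}, in the spirit of the weighted decision trees of~\cite{BT,CMP}.

\begin{lemma}\label{lem:tree}
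Suppose that $\sum c_tw_t\le\alpha$ along every root-to-leaf path. Then acceptance of inputs of load at most $\beta$ can be decided with $\Oh(\sqrt{\alpha\beta})$ queries.
\end{lemma}
\begin{proof}
Let $u^t_{x,i},v^t_{x,i}$ be the vectors of Fact~\ref{fct:adv} for $f_t$, placed in orthogonal spaces for different $t$. For an accepted $x$ fix an executed accepting path $\pi_x$. For such $x$ and for a rejected $y$ put
$$a_{x,i}=\sum_{t\in\pi_x}\sqrt{w_t}\,u^t_{x,i},\qquad b_{y,i}=\sum_{t\text{ executed by }y}v^t_{y,i}/\sqrt{w_t}.$$
Then $\sum_i\|a_{x,i}\|^2=\Oh(\alpha)$ and $\sum_i\|b_{y,i}\|^2=\Oh(\beta)$. The sum $\sum_{i:x_i\ne y_i}\langle a_{x,i},b_{y,i}\rangle$ counts the tests $t\in\pi_x$ that are executed by $y$ and satisfy $f_t(x)\ne f_t(y)$. The nodes of $\pi_x$ executed by $y$ form a proper initial segment of $\pi_x$. Its last node is such a test, and no earlier node is. So the sum equals $1$.

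Multiply the vectors $a$ by $(\beta/\alpha)^{1/4}$ and divide the vectors $b$ by the same number. Now apply Fact~\ref{fct:adv} with $u_{x,i}=(a_{x,i},0)$, $v_{x,i}=(0,a_{x,i})$, $u_{y,i}=(0,b_{y,i})$ and $v_{y,i}=(b_{y,i},0)$.\qed
\end{proof}

Until the induction is closed in Theorem~\ref{thm:main}, we fix a power of two $n$ and a number $C\ge1$, and we assume that
\begin{equation}\label{eq:hyp}
Q(\Min_m)\le C\sqrt m\qquad\text{for all powers of two }m<n.
\end{equation}
The dependence on $C$ is always written out.

\section{Pattern Matching}\label{sec:match}

Consider an instance of $\Occ_m$ with $m<n$. It is convenient to index the text as $X[-4m..5m)$, so that we look for occurrences of $U$ starting in $I=[-4m,-3m)$. Each of them covers $[-3m,4m)$. We call $Z=[-m,2m)$ the \emph{core}.

Let $K$ be a power of $16$ with $256\le K\le m$, and put
$$\mu=m/K,\qquad h=m/K^{1/4},\qquad R=h/\mu=K^{3/4}.$$
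Thus $8\mu\le h\le m/4$. Let $\Gamma\ge C$ be such that $Q(\Occ_{m'})\le\Gamma\sqrt{m'}$ for all powers of two $m'<m$. We will see at the end of the section that $\Gamma=\Oh(C)$ is possible.

We align the text with the pattern through the minimal substring of a short window, as is done with minimizers and synchronizing sets~\cite{SWA,KK,JN}. Unlike in the randomized constructions there, our order is the lexicographic one. The minimum may therefore keep lying at the edge of the window, and this case needs a separate argument.

\subsection{Data Structure}

For $0\le k<7K$ the $k$-th \emph{cell} is $J_k=[k\mu,(k+1)\mu)$. Let $q_k$ be the leftmost $u\in J_k$ that minimizes $U[u..u+2h)$, and let $M_k=U[q_k..q_k+2h)$. The \emph{$K$-index} of $U$ consists of the positions $q_k$ and of the list of cells sorted by $(M_k,k)$.

\begin{fact}\label{fct:index}
The $K$-index can be computed with $\Oh(CK^2\sqrt m)$ queries.
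\end{fact}
\begin{proof}
We make $7K$ calls to $\Min_h$ and $\Oh(K\log K)$ comparisons of strings of length $2h$. Each is repeated $\Oh(\log K)$ times.\qed
\end{proof}

\subsection{Query}

Given the index, we can discard all but $\Oh(K)$ starting positions at a discount, unless the text looks periodic.

\begin{lemma}\label{lem:align}
For every $S\subseteq Z$ there is a function $\Align_S$ of $U$ and $X$ whose value is either
\begin{enumerate}[(a)]
\item the number $p=\per(X[0..8\mu))$, in which case $p\le\mu$ and $S$ contains no $p$-break of $X$, or
\item a set $\Lambda\subseteq I$ of size $\Oh(K)$ that contains every occurrence of $U$ starting in $I$.
\end{enumerate}
Given the $K$-index, it can be computed with $\Oh(\Gamma K^{-1/9}\sqrt m+\sqrt{|S|}\log K)$ queries.
\end{lemma}
\begin{proof}
Write $W_i=X[i\mu..i\mu+8\mu)$. We first either reach case (a) or find a window $A=W_i$ with $\per(A)>\mu$.

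Using $\Min_\mu$, find the leftmost minimal substring of length $2\mu$ starting in $[0,\mu)$, say at $e$. Do the same for the starting positions in $(e,e+\mu]$, obtaining $e'$, and put $p=e'-e$. All these substrings lie in $W_0$. Hence if $\per(W_0)\le\mu$, then $p=\per(W_0)$. We check whether $p$ is a period of $W_0$. If it is not, we take $A=W_0$.

Otherwise $p=\per(W_0)\le\mu$, and we search for the first $p$-break in $S$. If there is none, we return $p$. If it lies in $[(i+1)\mu,(i+2)\mu)$, then $p$ is not a period of $W_i$. Binary search between $0$ and $i$ gives two consecutive windows of which exactly one has period $p$. Let $A$ be the other one. Suppose that $A$ had a period $p'\le\mu$. The overlap of the two windows has length $7\mu$, so it would have period $\gcd(p,p')$. Then $A$ would have this period too, and hence period $p$. Therefore $\per(A)>\mu$.

We now have $A=X[y..y+8\mu)$ with $-m-\mu\le y<2m$. Using $\Min_h$, find the leftmost $q\in[y-h,y)$ that minimizes $X[q..q+2h)$, and call this substring $M$. It contains $A$, so $\per(M)>\mu$. All substrings compared here lie in $X[-2m..3m)$, which every occurrence of $U$ covers.

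Call the $k$-th cell \emph{low} if $M_k\prec M$. Binary search in the sorted list finds all low cells with $\Oh(\log K)$ string comparisons. A low cell is \emph{exposed} if it is directly followed, or directly preceded, by $R/4$ cells that are not low. There are $\Oh(K/R)=\Oh(K^{1/4})$ exposed cells. For each exposed cell $J_k$ we use $\Occ_\mu$ to look for $A$ in $U$ at the starting positions $J_k+(y-q)$. As $\per(A)>\mu$, each call finds at most one occurrence. We let $\Lambda$ consist of those of the following numbers that lie in $I$:
$$q-q_k\ \text{ for }0\le k<7K,\qquad y-u\ \text{ for each occurrence $u$ of $A$ that was found.}$$

Suppose that $U$ occurs at $s\in I$. The interval $[y-h,y)-s$ lies in $[0,7m)$, and the smallest substring of $U$ of length $2h$ starting in it is $M$, at position $q-s$. Let $q-s\in J_k$, so that $M_k\preceq M$. If $M_k=M$, then $q-s=q_k$, because $\per(M)>\mu$. Otherwise $J_k$ is low. The interval contains at least $R-2$ whole cells other than $J_k$, and none of them is low. At least $R/4$ of them lie on the same side of $J_k$, so $J_k$ is exposed. Then the occurrence $y-s$ of $A$ is found. In both cases $s\in\Lambda$.

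The calls to $\Min$, the period checks and the string comparisons take $\Oh((C+\log K)\sqrt h)$ queries, where $\sqrt h=K^{-1/8}\sqrt m$. The calls to $\Occ_\mu$ take $\Oh(K^{1/4}\Gamma\sqrt\mu)=\Oh(\Gamma K^{-1/4}\sqrt m)$ queries, and the search in $S$ takes $\Oh(\sqrt{|S|})$. Error reduction adds a factor of $\Oh(\log K)$, and $K^{-1/8}\log^2K=\Oh(K^{-1/9})$.\qed
\end{proof}

\begin{lemma}\label{lem:occ}
Given the $K$-index, $\Occ_m$ can be solved with $\Oh((\Gamma K^{-1/9}+K^2)\sqrt m)$ queries.
\end{lemma}
\begin{proof}
Compute $\Align_Z$. In case (b) we verify each element of $\Lambda$, using $\Oh(K\log K\sqrt m)$ queries in total.

In case (a) the core contains no $p$-break. We find the last $p$-break $y^-$ of $X$ before $Z$ and the first one $y^+$ after $Z$, if they exist. Every occurrence $s$ satisfies $s+4m\in Z$. So if $U$ has a $p$-break at or after position $4m$, and $u$ is the first of them, then $s+u=y^+$. If $U$ has $p$-breaks only before $4m$, and $u$ is the last of them, then $s+u=y^-$. Either way at most one candidate is left, and we verify it.

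It remains to consider $U$ with period $p$. Let $X[\alpha..\beta)$ be the maximal fragment with period $p$ that contains $Z$; it is determined by $y^-$ and $y^+$. Every occurrence of $U$ covers $Z$, so it lies in this fragment. It also gives an occurrence of $U[0..8\mu)$ at a position of $[0,p)$ that is congruent to it modulo $p$. We use $\Occ_\mu$ to find the first occurrence $t\in[0,\mu)$ of $U[0..8\mu)$. If there is none, $U$ does not occur. Otherwise, since $p=\per(X[0..8\mu))$, the occurrences of $U$ are exactly the $s\in I$ with $s\equiv t\pmod p$ and $\alpha\le s\le\beta-8m$.\qed
\end{proof}

By Fact~\ref{fct:index} and Lemma~\ref{lem:occ}, $Q(\Occ_m)\le c\,(CK^2+\Gamma K^{-1/9})\sqrt m$ for $m\ge K$, where $c$ is an absolute constant. Fix $K$ with $cK^{-1/9}\le1/2$. Take $\Gamma=c'C$, where the constant $c'\ge\max(1,2cK^2)$ is large enough to cover the finitely many $m<K$. Induction on $m$ gives the following.

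\begin{theorem}\label{thm:occ}
Under~\eqref{eq:hyp}, $Q(\Occ_m)=\Oh(C\sqrt m)$ for all powers of two $m<n$. In particular, Lemmas~\ref{lem:align} and~\ref{lem:occ} hold with $\Gamma=\Oh(C)$, for every admissible $K$.
\end{theorem}

\section{Smaller Substring}\label{sec:smaller}

We now come to the decision problem. Let $\ell<n$ be a power of two and let $P$ be a prenecklace of length $2\ell$, which we may preprocess. Given a text $X$ of length $3\ell$, we ask whether $X[s..s+2\ell)\prec P$ for some $s\in[0,\ell)$. Equivalently, we look for a \emph{violation}: a pair $(s,k)$ with $0\le s<\ell$ and $0\le k<2\ell$ such that
$$X[s..s+k)=P[0..k)\qquad\text{and}\qquad X[s+k]\prec P[k].$$
We pad $X$ on both sides with a new largest letter.

The algorithm has an integer parameter $r_0\ge2$. Put
$$K_0=16^{r_0},\qquad j_0=20r_0,\qquad L=\log\ell-3,\qquad\Delta=r_0\big(CK_0^{-1/9}+K_0^5\big),$$
and assume that $L\ge j_0$. Our goal is $\Oh(\Delta\sqrt\ell)$ queries per text. What matters is that the coefficient of $C$ in $\Delta$ tends to $0$ as $r_0$ grows.

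A violation is \emph{short} if $k<8\cdot2^{j_0}=8K_0^5$. A search over $s$ detects short violations with $\Oh(K_0^5\sqrt\ell)$ queries. Any other violation has a \emph{level} $j\in[j_0,L]$, defined by $8\cdot2^j\le k<16\cdot2^j$, and a \emph{centre} $s+4\cdot2^j\in[0,2\ell)$.

A \emph{block} of level $j$ is an interval $B=[a,a+m)\subseteq[0,2\ell)$, where $m=2^j$ divides $a$. We apply Section~\ref{sec:match} to it with the pattern $U_j=P[0..8m)$ and with all text positions shifted by $a$. So the starting positions are $I(B)=[a-4m,a-3m)$ and the core is $Z(B)=[a-m,a+2m)$. A violation $(s,k)$ of level $j$ with centre in $B$ gives an occurrence of $U_j$ at $s\in I(B)$.

\subsection{Data Structure}

For $j_0\le j\le L$ define
$$\rho(j)=r_0+\floor{\min(j-j_0,\,L-j)/32}.$$
For each such $j$ and each $r\in[r_0,\rho(j)]$ we store the $K$-index of $U_j$ with $K=16^r$. Note that $20r\le j$, that is, $K^5\le2^j$.

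\begin{lemma}\label{lem:prep}
The data structure can be computed with $\Oh(CK_0^2\sqrt\ell)$ queries.
\end{lemma}
\begin{proof}
At level $j=L-u$ there are at most $u+1$ indices, each with $K^2\le K_0^22^{u/4}$. We compute each of them with error at most $4^{-u}/20$, by $\Oh(u+1)$ repetitions of Fact~\ref{fct:index}. The total error is below $1/3$, and the number of queries is $\Oh(CK_0^2\sqrt\ell)\cdot\sum_u(u+1)^22^{u/4-u/2}$.\qed
\end{proof}

\subsection{Query}

We begin by drawing, for each pair $(j,r)$ as above, two \emph{samples} $S_{j,r}$ and $S'_{j,r}$. Each consists of $m/K^3$ uniformly random elements of $[-m,2m)$, where $m=2^j$ and $K=16^r$. All draws are independent.

For a block $B=[a,a+m)$ of level $j$, the \emph{filter} $F(B,r)$ either \emph{fails}, or \emph{passes} and returns a \emph{reference}. A reference predicts a letter for each $y\in Z(B)$, and $y$ is an \emph{error} if the prediction differs from $X[y]$. The filter computes $\Align_S$ with $K=16^r$ and $S=a+S_{j,r}$.
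\begin{itemize}
\item If the value is a number $p$, the filter passes with the reference $y\mapsto X[y-p]$.
\item If the value is a set $\Lambda$, the filter looks for the smallest $t\in\Lambda$ such that the reference $y\mapsto P[y-t]$ has no error in $a+S'_{j,r}$. It passes with this reference, or fails if there is no such $t$.
\end{itemize}
A reference is stored as its type together with the number $p$ or $t$. For fixed samples the filter is a function of the input.

\begin{lemma}\label{lem:filter}
The filter $F(B,r)$ has the following properties.
\begin{enumerate}[(a)]
\item It can be computed with $\Oh(CK^{-1/9}\sqrt m)$ queries.
\item If $U_j$ occurs at a position of $I(B)$, it passes for every choice of the samples.
\item Let $E$ be the number of errors of the returned reference, with $E=0$ if the filter fails. For every input, the expectation of $E$ over $S_{j,r}$ and $S'_{j,r}$ is $\Oh(K^4)$.
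\end{enumerate}
\end{lemma}
\begin{proof}
Part (a) follows from Lemma~\ref{lem:align} and Theorem~\ref{thm:occ}, since checking all of $\Lambda$ takes $\Oh(K\log K\sqrt{m/K^3})$ queries. For (b), an occurrence belongs to $\Lambda$ whenever $\Lambda$ is returned, and its reference has no errors.

For (c), a fixed reference with $e$ errors survives a sample with probability at most $\exp(-e/(3K^3))$. It therefore contributes at most $e\cdot\exp(-e/(3K^3))\le3K^3$ to the expectation. The only possible value of $p$ does not depend on $S_{j,r}$, and the set $\Lambda$ does not depend on $S'_{j,r}$. So there are $\Oh(K)$ such contributions.\qed
\end{proof}

For fixed samples we now describe a program in the sense of Lemma~\ref{lem:tree}. Its root is a fork. One branch tests for a short violation and accepts if there is one. The other branches process the $16$ blocks of level $L$. A branch carries a \emph{landing level} $\lambda$, initially $-\infty$, and a stored reference once $\lambda$ is finite. A block $B=[a,a+m)$ of level $j$ is processed as follows.
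\begin{enumerate}
\item If $j<j_0$, reject.
\item If $j=\lambda$, test whether the stored reference has an error in $[a-4m,a+13m)$. If it has none, reject. Otherwise run the \emph{final test}: is $X[s..s+16m)\prec P[0..16m)$ for some $s\in[a-4m,a+m)\cap[0,\ell)$? Accept if so, and reject if not.
\item If $j>\lambda$, run the filters $F(B,\rho(j)),F(B,\rho(j)-1),\dots,F(B,r_0)$ as separate tests, stopping at the first failure. If any of them passed, let $F(B,r)$ be the last that did, and do the following.
\begin{enumerate}[(i)]
\item If $j-20r>\lambda$, set $\lambda=j-20r$ and store the reference of $F(B,r)$.
\item If $r=r_0$, run the \emph{exact test}: find the first and the last occurrence $s$ of $U_j$ in $I(B)\cap[0,\ell)$, and accept if $X[s..s+16m)\prec P[0..16m)$ for one of them.
\end{enumerate}
Unless the branch has accepted, fork into the two halves of $B$.
\end{enumerate}
The level drops by one at a time, and $\lambda$ is always set below the current level, so $j<\lambda$ never happens. In Step~2 the reference comes from an ancestor of $B$ at least $2^{40}$ times as long, so the core of that ancestor contains $[a-4m,a+13m)$.

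\begin{lemma}\label{lem:correct}
For every choice of the samples, the program accepts if and only if there is a violation.
\end{lemma}
\begin{proof}
The program accepts only after it has seen a violation. Conversely, let $(s,k)$ be the violation with the smallest $s$. We may assume that it is not short. Let $j$ be its level and $z$ its centre. We follow the branch through the blocks that contain $z$, and assume that no exact test above level $j$ accepts.

Suppose first that Step~3 is run on the block $B\ni z$ of level $j$. As $U_j$ occurs at $s\in I(B)$, all filters pass and the exact test is run. Since $k<16\cdot2^j$, it accepts by Lemma~\ref{lem:excl}.

Otherwise Step~2 is run on a block $[a,a+m)\ni z$ with $m\ge2^j$. Then $s\in[a-4m,a+m)$, $k<16m$, and $[s,s+k]\subseteq[a-4m,a+13m)$. So it suffices to show that $[s,s+k]$ contains an error. The reason is the one for which a leftmost occurrence crosses a boundary of the Lempel--Ziv parsing~\cite{KU}. Assume that there is no error. If the reference is $y\mapsto X[y-p]$, then $X[s-p..s-p+k]=X[s..s+k]$. In particular $X[s-p]$ is not a padding letter, so $(s-p,k)$ is an earlier violation. If the reference is $y\mapsto P[y-t]$, then $P[s-t..s-t+k]\prec P[0..k]$, although $P$ is a prenecklace. Both cases are impossible.\qed
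\end{proof}

\subsection{Analysis}

A filter with small $r$ is expensive, but it is run only if the branch is about to land. The next lemma makes this precise.

\begin{lemma}\label{lem:path}
Along any root-to-leaf path, the sum of $K^{-1/9}$ over all filters is $\Oh(r_0K_0^{-1/9})$, and there are at most $20r_0$ exact tests.
\end{lemma}
\begin{proof}
If $F(B,t)$ is the last filter run at level $j$, then this level contributes $\Oh(16^{-t/9})$. At the levels where the first filter fails we have $t=\rho(j)$. Each value of $\rho$ is taken at most $64$ times, so these levels contribute $\Oh(K_0^{-1/9})$ in total.

Let $\lambda^*$ be the last value of $\lambda$ on the path. At each of the remaining levels, the last filter $F(B,r)$ that passes satisfies $j-20r\le\lambda^*<j$. With $i=j-\lambda^*\ge1$ this gives $t\ge\max(r_0,r-1)\ge\max(r_0,i/20-1)$. Different levels have different $i$, and
$$\sum_{i\ge1}16^{-\max(r_0,\,i/20-1)/9}=\Oh(r_0K_0^{-1/9}).$$
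An exact test requires $r=r_0$, and hence $i\le20r_0$.\qed
\end{proof}

We assign costs and weights as in the table below, where $m$ is the length of the current block. The bound for the exact test is Lemma~\ref{lem:occ}. The final test is one call to $\Min_{8m}$, with $8m\le\ell<n$, followed by one string comparison.
\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{l@{\qquad}l@{\qquad}l}
\hline
test&cost&weight\\
\hline
short violations&$\Oh(K_0^5\sqrt\ell)$&$1/\sqrt\ell$\\
filter&$\Oh(CK^{-1/9}\sqrt m)$&$1/\sqrt m$\\
exact test&$\Oh((CK_0^{-1/9}+K_0^2)\sqrt m)$&$1/\sqrt m$\\
search for an error&$\Oh(\sqrt m)$&$1/\sqrt m$\\
final test&$\Oh(C\sqrt m)$&$1/\sqrt{K_0m}$\\
\hline
\end{tabular}
\end{center}

\begin{lemma}\label{lem:load}
Along every root-to-leaf path, $\sum c_tw_t=\Oh(\Delta)$. For every input, the expected load is $\Oh(\Delta\ell)$.
\end{lemma}
\begin{proof}
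The first claim follows from Lemma~\ref{lem:path}, as a path runs Step~2 at most once.

The test for short violations adds $\Oh(K_0^5\ell)$ to the load. Every other test, except for a final one, satisfies $c_t/w_t=m\cdot c_tw_t$. We charge $c_tw_t$ to each position of its block. The executed tests whose blocks contain a given position lie on one path. Hence each of the $2\ell$ positions is charged $\Oh(\Delta)$.

We charge a final test to the filter that produced its reference. Let this be $F(B,r)$, with $|B|=m$ and $K=16^r$, and let the reference have $E$ errors. The blocks on which it lands have length $m/K^5$, and one error triggers the final test in at most $17$ of them. So the filter is charged $\Oh(E\cdot C\sqrt{K_0}\,m/K^5)$. Whether $F(B,r)$ is executed depends only on the samples of other pairs $(j',r')$. By Lemma~\ref{lem:filter}(c), its expected charge, given that it is executed, is $\Oh(C\sqrt{K_0}\,m/K)$.

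Finally, $1/K\le K_0^{-8/9}K^{-1/9}$. Charging to positions as before and using Lemma~\ref{lem:path}, we see that the sum of $m/K$ over the executed filters is always $\Oh(r_0\ell/K_0)$. The final tests thus add $\Oh(Cr_0K_0^{-1/2}\ell)=\Oh(\Delta\ell)$ in expectation.\qed
\end{proof}

By Markov's inequality there is a $\beta=\Oh(\Delta\ell)$ such that each input has load at most $\beta$ with probability at least $0.9$. We draw the samples and run the algorithm of Lemma~\ref{lem:tree} for this $\beta$, with its error reduced to $0.1$. Here the domain consists of the inputs in which $P$ is a prenecklace with the stored data structure. Together with Lemmas~\ref{lem:prep} and~\ref{lem:correct}, this gives the main result of the section.

\begin{theorem}\label{thm:smaller}
Assume~\eqref{eq:hyp}, and let $\ell$ be a power of two with $8K_0^5\le\ell<n$. A prenecklace $P$ of length $2\ell$ can be preprocessed with $\Oh(CK_0^2\sqrt\ell)$ queries. Afterwards, for any text $X$ of length $3\ell$, one can decide with $\Oh(\Delta\sqrt\ell)$ queries whether $X[s..s+2\ell)\prec P$ for some $s\in[0,\ell)$.
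\end{theorem}

\section{Minimal Substring}\label{sec:min}

It remains to solve $\Min_n$ itself. Let $X$ be the input and $[0,n')$ the set of starting positions. Put $b=K_0^5$ and $\ell=n/b$, and assume that $n\ge8K_0^{10}$, so that Theorem~\ref{thm:smaller} applies. Note that $\log b=\Oh(r_0)$. We first find the first $2\ell$ letters of the answer, and then choose among their occurrences.

\subsection{Short Prefix}

Let $V^*$ be the smallest of the strings $X[s..s+2\ell)$ with $s\in[0,n')$. A candidate for $V^*$ need not be a prenecklace, so we round it down before using it as a threshold. Let $\infty$ be a new largest letter. For $V=X[s..s+2\ell)$, let $d$ be the answer of $\Min_{2\ell}$ on $V\infty^{4\ell}$ with all $2\ell$ starting positions allowed. Define $\widehat V=V[d..2\ell)\,\infty^d$.

\begin{lemma}\label{lem:round}
The string $\widehat V$ is a prenecklace, and $X[s+d..s+d+2\ell)\preceq\widehat V\preceq V$. If the first inequality is an equality, then $\widehat V=V$.
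\end{lemma}
\begin{proof}
A substring of $\widehat V$ either starts inside $V$ or consists of letters $\infty$. In the first case it is not smaller than the prefix of $\widehat V$ of the same length, by the choice of $d$. In the second case this is clear. The choice of $d$ also gives $\widehat V\preceq V$. Finally, $\widehat V$ arises from $X[s+d..s+d+2\ell)$ by replacing its last $d$ letters with $\infty$, which strictly increases the string unless $d=0$.\qed
\end{proof}

The intervals $[i\ell,(i+1)\ell)$ contained in $[0,n'-2\ell)$ are called \emph{segments}. There are at most $b$ of them. The \emph{value} of a segment is the smallest substring of length $2\ell$ that starts in it. Fewer than $3\ell$ starting positions lie outside the segments, and three calls to $\Min_\ell$ handle them.

If there are segments, we start from any one and repeat the following round.
\begin{enumerate}
\item Compute the value $V$ of the current segment and the string $\widehat V$. Preprocess $\widehat V$.
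\item Call a segment \emph{marked} if its value is smaller than $\widehat V$. Using Fact~\ref{fct:search} and Theorem~\ref{thm:smaller}, find the first marked segment in a fresh random order, and make it current. If no segment is marked, stop.
\end{enumerate}

\begin{lemma}\label{lem:short}
An occurrence of $V^*$ can be found with probability at least $0.9$ using $\Oh(r_0^3\Delta\sqrt n)$ queries.
\end{lemma}
\begin{proof}
The new segment is uniform among the marked ones. By Lemma~\ref{lem:round}, only segments of smaller value stay marked. So each round at least halves the expected number of marked segments, and the process stops within $\log b+8$ rounds with probability at least $0.99$. We cut it off there.

Suppose that it stops with $V=X[s..s+2\ell)$ and that $V^*$ is the value of some segment. This segment is not marked, and $s+d<n'$. Hence
$$\widehat V\preceq V^*\preceq X[s+d..s+d+2\ell)\preceq\widehat V,$$
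and Lemma~\ref{lem:round} gives $V=V^*$. In every case, then, $V^*$ is the smallest among $V$ and the results of the three extra calls.

In one round, Step~1 takes $\Oh(CK_0^2\sqrt\ell)=\Oh(CK_0^{-1/2}\sqrt n)$ queries. Step~2 takes $\Oh(\sqrt b\log b\cdot\Delta\sqrt\ell)=\Oh(r_0\Delta\sqrt n)$ queries. There are $\Oh(r_0)$ rounds, and making the total error small costs another factor of at most $\Oh(r_0)$.\qed
\end{proof}

\subsection{Ties}

\begin{lemma}\label{lem:ties}
Given an occurrence of $V^*$, the answer to $\Min_n$ can be found with probability at least $0.9$ using $\Oh(\Delta\sqrt n)$ queries.
\end{lemma}
\begin{proof}
The answer is an occurrence of $V^*$. Put $m=\ell/4$, so that $|V^*|=8m$, and compute the $K_0$-index of $V^*$. Split $[0,n')$ into at most $4b$ intervals of at most $m$ positions. Order starting positions by the pair $(X[s..s+2n),s)$. By Lemma~\ref{lem:excl}, the best occurrence of $V^*$ in an interval is its first or its last one.

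We rank the intervals by their best occurrences, with those containing none at the end. By Lemma~\ref{lem:occ}, two intervals can be compared with $\Oh((CK_0^{-1/9}+K_0^2)\sqrt\ell+\sqrt n)$ queries. Minimum finding multiplies this by $\Oh(\sqrt b\log b)$. Together with the index, we use $\Oh(r_0(CK_0^{-1/9}+K_0^{5/2})\sqrt n)$ queries.\qed
\end{proof}

We can now close the induction. By Lemmas~\ref{lem:short} and~\ref{lem:ties}, there is an absolute constant $c$ such that, for every $r_0\ge2$, every $C\ge1$ and every power of two $n\ge8K_0^{10}$, assumption~\eqref{eq:hyp} implies
$$Q(\Min_n)\le c\,r_0^4\big(CK_0^{-1/9}+K_0^5\big)\sqrt n.$$
Fix $r_0$ with $c\,r_0^4\,16^{-r_0/9}\le1/2$. Then fix $C\ge\max(1,2c\,r_0^4K_0^5)$ so large that $Q(\Min_n)\le C\sqrt n$ for the finitely many $n<8K_0^{10}$. This is possible, since $(3n)^2$ queries reveal all comparisons. With these choices, \eqref{eq:hyp} implies $Q(\Min_n)\le C\sqrt n$ for every $n$.

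\begin{theorem}\label{thm:main}
The problem $\Min_n$ can be solved with $\Oh(\sqrt n)$ quantum comparison queries.
\end{theorem}

\subsection{Applications}

Recall that a string is a \emph{Lyndon word} if it is smaller than all its proper non-empty suffixes.

\begin{corollary}\label{cor:main}
For strings of length $n$ over any ordered alphabet with at least two letters, each of the following problems has quantum query complexity $\Theta(\sqrt n)$:
\begin{enumerate}[(a)]
\item finding the leftmost starting position of the minimal or the maximal rotation;
\item finding the minimal non-empty suffix or the maximal suffix;
\item deciding whether a string is a Lyndon word;
\item deciding whether two strings are rotations of each other.
\end{enumerate}
\end{corollary}
\begin{proof}
Let $T$ be the string and let $N$ be the power of two with $n\le N<2n$. As in~\cite{AJ}, we reduce to a minimal substring, using $\Min_N$ with $n$ starting positions. For (a) the input is the first $3N$ letters of $TTT\cdots$. For (b) it is $T$ padded with a new smallest letter. For the maximal variants we then reverse the order of all letters. A string is a Lyndon word exactly when it is its own minimal suffix, which gives (c). For (d) we compare the two minimal rotations.

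The lower bounds come from unstructured search~\cite{BBBV}, and they hold even if a query returns a letter. In a string of ones with a single zero, the minimal rotation and the minimal suffix start at the zero. The maximal variants are symmetric. The string $01^{n-1}$ is a Lyndon word, and it ceases to be one if a letter of its second half is changed to zero. A binary string is a rotation of $1^n$ exactly when it has no zero.\qed
\end{proof}

Crochemore and Perrin~\cite{CP} showed that the shorter of the maximal suffixes for two opposite orders of the alphabet defines a critical factorization. So such a factorization can also be found with $\Oh(\sqrt n)$ queries.

\section{Conclusion}

We have determined the quantum query complexity of the minimal rotation, the minimal suffix and the maximal suffix up to a constant factor. The bound $\Theta(\sqrt n)$ holds over every ordered alphabet and removes the logarithmic factors from~\cite{CKKSW,ABBLS,LAIF}. The constant given by our proof is very large, and we made no attempt to reduce it.

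Two questions seem natural. First, Lemma~\ref{lem:tree} goes through the adversary bound and says nothing about gates. Can $\Oh(\sqrt n)$ queries be combined with running time $\sqrt n\log^{\Oh(1)}n$? Second, the longest Lyndon substring and the longest square substring~\cite{AJ} also involve $\log n$ scales. Can these be found with $\Oh(\sqrt n)$ queries?

\end{document}
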